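\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ddt}{\frac{d}{dt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of 3D MHD equations]{Global stability for 3D MHD equations with only vertical dissipation near a background magnetic field: large data with one small derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{3D MHD equations; background magnetic field; partial dissipation; stability; large data}

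\begin{abstract}
We study the 3D incompressible MHD equations near the magnetic field $e_2$, with viscosity only in $x_3$ and magnetic diffusion only in $x_2$ and $x_3$. Lai, Wu, Zhang and Zhao proved global stability for perturbations that are small in $H^3$. We show that smallness is needed only for the derivative in the undissipated direction. For every $M>0$ there is $\delta>0$ such that the conditions $\|(u_0,b_0)\|_{H^3}\|\p_1(u_0,b_0)\|_{H^1}\le M$ and $\|\p_1(u_0,b_0)\|_{H^1}\le\delta$ give a global solution with uniform $H^3$ bounds. All components of the perturbation may have arbitrarily large amplitude. No localization or low-frequency assumption is made.
\end{abstract}
\maketitle

\section{Introduction}

The magnetohydrodynamic (MHD) equations describe a conducting fluid together with the magnetic field that it carries. A uniform background field turns disturbances into Alfv\'en waves and passes part of the magnetic diffusion on to the velocity. It can therefore stabilize a fluid whose own viscosity is very weak.

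We consider perturbations $(u,b)$ of the equilibrium with zero velocity and magnetic field $e_2=(0,1,0)$, governed by
\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\na u-b\cdot\na b+\na p=\mu\p_3^2u+\p_2b,\qquad x\in\R^3,\ t>0,\\
\p_tb+u\cdot\na b-b\cdot\na u=\eta(\p_2^2+\p_3^2)b+\p_2u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
Here $p$ is the total pressure and $\mu,\eta>0$ are constants. Neither equation has dissipation in $x_1$. The velocity is not smoothed in $x_2$ either, although the coupling damps $\p_2u$.

We recall some earlier work. The stabilizing effect of a background field was proved for ideal MHD by Bardos--Sulem--Sulem \cite{BSS}, and uniformly in a common viscosity and resistivity by Cai--Lei \cite{CL} and He--Xu--Yu \cite{HXY}. Wu--Zhu \cite{WZ} treated horizontal viscosity with vertical magnetic diffusion. For \eqref{MHD}, up to a relabeling of the axes, Lin--Wu--Zhu obtained global solutions for data that are small in $H^4$ \cite{LWZ1}, or small in $H^3$ and in certain mixed Lebesgue norms \cite{LWZ2}. Lai--Wu--Zhang--Zhao \cite[Theorem 1.1]{LWZZ} showed that smallness in $H^3$ alone suffices. They also derived decay rates for small localized data.

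Large solutions are known for related systems. Chemin--Gallagher \cite{CG} constructed them for the Navier--Stokes equations from data that vary slowly in one direction. Liu--Paicu--Zhang \cite{LPZ} did so with viscosity in two directions, assuming that $|\na_h|^{-1}\p_3u_0$ is small, where $x_3$ is their undissipated variable. Lin--Qian--Zhou \cite{LQZ} allowed one large component of $u_0$ and $b_0$ in an MHD system with viscosity in two directions. Jiang--Ren--Zhou \cite{JRZ} treated the fully dissipative MHD equations in a strong field.

The purpose of this paper is to prove global stability for \eqref{MHD} without assuming that the perturbation itself is small.

\begin{thm}\label{thm}
For every $M>0$ there exist $\delta\in(0,1]$ and $\Lambda\ge1$, depending only on $M$, $\mu$ and $\eta$, with the following property. If $(u_0,b_0)\in H^3(\R^3)$, $\na\cdot u_0=\na\cdot b_0=0$, and
\begin{equation}\label{hyp}
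\|(u_0,b_0)\|_{H^3}\,\|\p_1(u_0,b_0)\|_{H^1}\le M,\qquad \|\p_1(u_0,b_0)\|_{H^1}\le\delta,
\end{equation}
then \eqref{MHD} has a unique global solution $(u,b)\in C([0,\infty);H^3)$. For all $t\ge0$,
\begin{align*}
\|(u,b)(t)\|_{H^3}^2+\int_0^t\big(\|(\p_3u,\p_2b,\p_3b)\|_{H^3}^2+\|\p_2u\|_{H^2}^2\big)ds&\le\Lambda\|(u_0,b_0)\|_{H^3}^2,\\
\|\p_1(u,b)(t)\|_{H^1}^2+\int_0^t\big(\|\p_1(\p_3u,\p_2b,\p_3b)\|_{H^1}^2+\|\p_1\p_2u\|_{L^2}^2\big)ds&\le\Lambda\|\p_1(u_0,b_0)\|_{H^1}^2.
\end{align*}
Moreover, $\|(u,b)(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{thm}

\begin{re}
The case $M=1$ contains the stability theorem of \cite{LWZZ}, at the same regularity. Since $M$ is arbitrary, Theorem \ref{thm} also covers large data. For any $\varphi,\chi\in C_c^\infty(\R^3;\R^3)$, the fields
\[
u_0=\na\times\big(\varphi(\varepsilon x_1,x_2,x_3)\big),\qquad b_0=\na\times\big(\chi(\varepsilon x_1,x_2,x_3)\big)
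\]
satisfy \eqref{hyp} for a fixed $M$ and all small $\varepsilon$. Their amplitude is unrestricted, and the total field $e_2+b_0$ may reverse direction. One may add to them any divergence-free fields of size $O(\varepsilon^{1/2})$ in $H^2$ and $O(\varepsilon^{-1/2})$ in $H^3$.
\end{re}

\begin{re}
Unlike the condition in \cite{LPZ}, \eqref{hyp} contains no negative derivative. This is an effect of the background field. For \emph{any} data in $H^3$, the rescaled data $\varepsilon(u_0,b_0)(\varepsilon x)$ satisfy \eqref{hyp} for a fixed $M$ and all small $\varepsilon$. Without the background field this scaling is a symmetry, so the same statement would amount to global regularity for arbitrary data.
\end{re}

\begin{re}
The product in \eqref{hyp} controls $\sup_{x_1}\|(u_0,b_0)(x_1,\cdot)\|^2_{H^2(\R^2)}$. We do not know whether it can be replaced by this smaller quantity. We do not address decay rates for the large solutions.
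\end{re}

We now describe the proof. The difficult terms in the energy estimates have the form $\int\p_2u\,\p_1^au\,\p_1^au\,dx$. In \cite{LWZZ} they are removed by writing $\p_2u$ as the time derivative of $b-\eta\p_2u$ plus better terms. We put this device in a general form, with a \emph{corrector} $\psi$ in place of $b-\eta\p_2u$. It then bounds the solution in terms of one time integral, which need not be small.

This integral is estimated in two ways. On a long initial interval we compare each slice $\{x_1=\text{const}\}$ with a two-dimensional flow, as in \cite{CG,LPZ}, and take $\psi$ to be a mollification of $b$. Afterwards the gradient of the solution is small. Its energy on each slice, however, can stay large for an arbitrarily long time, at low frequencies. To control that part we use the fact that $u+b$ and $u-b$ travel in opposite directions. We adapt the bilinear estimate of Jiang--Ren--Zhou \cite{JRZ}, which rests on a one-dimensional div-curl lemma (see \cite{TZ}). Because the dissipation is incomplete, we apply it only to $(u,b)$ and $\p_1(u,b)$, and this turns out to be enough.

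Section 2 contains elementary inequalities and the two-dimensional estimates. The a priori estimates are derived in Section 3, and Theorem \ref{thm} is proved in Section 4.

\section{Preliminaries}

We write $x'=(x_2,x_3)$, $\na'=(\p_2,\p_3)$ and $\Delta'=\p_2^2+\p_3^2$. Similarly $v'=(v_2,v_3)$ for a vector or a multi-index $v$. The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The constants $c$, $C$ and those implied by $\ls$ depend only on $\mu$ and $\eta$. Further dependence is shown by subscripts.

For pairs of vector fields $U=(u,b)$ and $Z=(v,h)$, set
\begin{gather*}
N(U,Z)\triangleq(u\cdot\na v-b\cdot\na h,\ u\cdot\na h-b\cdot\na v),\\
\cL Z\triangleq(\mu\p_3^2v+\p_2h,\ \eta\Delta'h+\p_2v),\qquad \cD(Z)\triangleq\|\p_3Z\|^2+\|\p_2h\|^2.
\end{gather*}
Then \eqref{MHD} reads $\p_tU+N(U,U)+(\na p,0)=\cL U$. If $u$ and $b$ are divergence-free, then $\langle N(U,Z),Z\rangle=0$.

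\subsection{Some elementary inequalities}
For fixed $x_1$, let $|f|_s$ be the $H^s(\R^2)$ norm of $f(x_1,\cdot)$, and let $(\cdot,\cdot)_0$ be the inner product of $L^2(\R^2)$. Put
\[
[f]\triangleq\|f\|_{L^\infty_{x_2}L^2_{x_3}},\quad m(f)\triangleq\sup_{x_1}|f|_0,\quad n(f)\triangleq\sup_{x_1}[f],\quad \ell(f)\triangleq\|f\|_{L^\infty_{x_1,x_2}L^1_{x_3}}.
\]
Clearly $\ell(fg)\le n(f)n(g)$.

\begin{lem}
For smooth decaying functions and $j=2,3$,
\begin{gather}
[f]^2\ls|f|_0|\p_2f|_0,\qquad |fg|_0^2\ls[f]^2|g|_0|\p_3g|_0,\qquad \|f\|_{L^\infty_{x'}}^2\ls[f][\p_3f],\label{i1}\\
m(f)^2\ls\|f\|\|\p_1f\|,\qquad m(\p_jf)^2\ls\|\p_j^2f\|\|\p_1f\|,\label{i2}\\
\|fg\|^2\ls n(f)^2\|g\|\|\p_3g\|,\qquad \|fg\|^2\ls\|f\|\|\p_2f\|\,m(g)\,m(\p_3g),\label{i3}\\
\int|f_1f_2f_3|\,dx\ls m(f_1)\big(\|f_2\|\|\p_2f_2\|\|f_3\|\|\p_3f_3\|\big)^{1/2},\label{i4}\\
\int|\na'f|^2|g|\,dx\ls n(f)\|\na'^2f\|\|g\|^{1/2}\|\p_3g\|^{1/2}.\label{i5}
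\end{gather}
\end{lem}

\begin{proof}
The inequality $\|f\|_{L^\infty(\R)}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$, used in $x_2$ or $x_3$, gives \eqref{i1}. H\"older's inequality in $x_1$ then gives \eqref{i3} and \eqref{i4}. For \eqref{i2}, integrate $\p_1|f|_0^2=2(f,\p_1f)_0$ and $\p_1|\p_jf|_0^2=-2(\p_j^2f,\p_1f)_0$ in $x_1$.

Let $\|\cdot\|_*$ be the norm of $L^2_{x_3}$. Integration by parts gives
\[
\|\p_3f\|_*^2\le\|f\|_*\|\p_3^2f\|_*,\qquad\int\|\p_2f\|_*^4\,dx_2\le3\int\|f\|_*\|\p_2f\|_*^2\|\p_2^2f\|_*\,dx_2.
\]
Hence $\|\na'f\|^2_{L^4_{x_2}L^2_{x_3}}\ls[f]|\na'^2f|_0$. Placing $g$ in $L^2_{x_2}L^\infty_{x_3}$ yields \eqref{i5}.
\end{proof}

The next lemma records the energy inequality and the dissipation created by the background field (cf.\ \cite{LWZ1,LWZZ}).

\begin{lem}\label{lin}
If $Z=(v,h)$ is a pair of divergence-free fields and $\p_tZ+(\na\pi,0)=\cL Z+F$, then
\begin{gather}
\ddt\|Z\|^2+c\cD(Z)\le2\langle F,Z\rangle,\label{en}\\
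\tfrac12\|\p_2v\|^2\le\ddt\langle h,\p_2v\rangle+C\big(\cD(Z)+\cD(\na'Z)+\|F\|^2\big).\label{cr}
\end{gather}
The same holds on $\R^2$ for fields independent of $x_1$. Moreover, a solution of \eqref{MHD} satisfies
\begin{equation}\label{pr}
\|\p^\alpha\na p\|\ls\sum_{0\ne\beta\le\alpha}\|N(\p^\beta U,\p^{\alpha-\beta}U)\|,\qquad1\le|\alpha|\le3.
\end{equation}
\end{lem}

\begin{proof}
Testing with $Z$ gives \eqref{en}. With $F=(F^v,F^h)$, \eqref{cr} follows from
\[
\ddt\langle h,\p_2v\rangle=\|\p_2v\|^2-\|\p_2h\|^2+\langle\eta\Delta'h+F^h,\p_2v\rangle-\langle\p_2h,\mu\p_3^2v+F^v\rangle.
\]
For \eqref{pr}, apply $\p^\alpha$ to $\na p=-\na\Delta^{-1}\na\cdot(u\cdot\na u-b\cdot\na b)$. Then use $\na\cdot(u\cdot\na\p^\alpha u)=\na\cdot(\p^\alpha u\cdot\na u)$ and the same identity for $b$.
\end{proof}

\subsection{The two-dimensional system}
Let $N'$ be $N$ with the terms containing $\p_1$ omitted. Let $\Pi$ act on $u'$ and $b'$ as the Leray projection in $x'$, leaving $u_1$ and $b_1$ unchanged. Solutions of \eqref{MHD} that are independent of $x_1$, and their linearizations, obey
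\begin{align}
\p_tU+\Pi N'(U,U)&=\cL U,\qquad\Pi U=U,\label{2d}\\
\p_tZ+\Pi\big(N'(U,Z)+N'(Z,U)\big)&=\cL Z,\qquad\Pi Z=Z.\label{2dl}
\end{align}
Global regularity of planar MHD flows with this dissipation goes back to Cao--Wu \cite{CW}. We need bounds that are uniform in time and include the first components.

\begin{pro}\label{P2}
Let $U(0)=\Pi U(0)\in H^\infty(\R^2)$ and $|U(0)|_2\le R$. Then \eqref{2d} has a global smooth solution, and
\begin{gather}
|U(t)|_2^2+\int_0^\infty|\na'U|_1^2\,ds\le C_R|U(0)|_2^2,\label{2a}\\
|\na'U(t)|_1\le C_R(1+t)^{-1/2},\qquad|\na'^2U(t)|_0\le C_R(1+t)^{-5/6}.\label{2b}
\end{gather}
Every smooth solution of \eqref{2dl} satisfies
\begin{equation}\label{2c}
|Z(t)|_1^2+\int_s^t|\na'Z|_0^2\,dt'\le C_R|Z(s)|_1^2,\qquad0\le s\le t.
\end{equation}
\end{pro}

\begin{proof}
Set $g(\Phi)\triangleq[\Phi]^4+[\p_3\Phi]^4+|\na'\Phi|_0^2+|\p_3\na'\Phi|_0^2$. Below, $\theta>0$ is an arbitrarily small number.

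\smallskip
\textbf{Step I. The planar components.}
The pair $U'=(u',b')$ solves a closed system. Its energy identity bounds $|U'|_0^2+\int(|\p_3u'|_0^2+|\na'b'|_0^2)dt$ by $CR^2$. For $\omega=\p_2u_3-\p_3u_2$ and $j=\p_2b_3-\p_3b_2$, Ladyzhenskaya's inequality gives
\[
\ddt|(\omega,j)|_0^2+2\mu|\p_3\omega|_0^2+2\eta|\na'j|_0^2\ls\int|\na'u'||\na'b'||j|\,dx'\ls|\omega|_0|j|_0|\na'j|_0.
\]
Since $\int|j|_0^2dt\ls R^2$, Gronwall's inequality yields
\[
|U'|_1^2+\int\big(|\p_3\na'U'|_0^2+|\na'^2b'|_0^2\big)dt\le C_R.
\]
By \eqref{i1},
\[
|N'(U',U')|_0^2\ls|U'|_0|\na'U'|_0^2|\p_3\na'U'|_0\le\theta|\na'U'|_0^2+C_{R,\theta}|\p_3\na'U'|_0^2.
\]
So \eqref{cr} bounds $\int|\p_2u'|_0^2dt$. Using \eqref{i1} again, we get $\int g(U')dt\le C_R$.

\smallskip
\textbf{Step II. The $H^1$ estimate.}
Suppose that $\p_tZ+\Pi N'(U,Z)=\cL Z+\Pi F$ and $\Pi Z=Z$. For a small fixed $\gamma>0$, put
\[
q=|Z|_1^2-\gamma(h,\p_2v)_0\simeq|Z|_1^2,\qquad r=|\na'Z|_0^2+|\p_3\na'Z|_0^2.
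\]
Lemma \ref{lin} gives
\begin{equation}\label{qr}
\frac{dq}{dt}+cr\ls\sum_{i=2,3}|(N'(\p_iU,Z),\p_iZ)_0|+|N'(U,Z)|_0^2+|F|_0^2+|(F,Z)_0|+|(\na'F,\na'Z)_0|.
\end{equation}
If $\Pi\Phi=\Phi$, then each derivative of a second component of $\Phi$ equals, up to sign, a component of $\p_3\Phi'$. Hence, for $i=2,3$,
\begin{equation}\label{str}
|N'(\p_i\Phi,\Psi)|\ls|\p_3\Phi'||\na'\Psi|+|\na'\Phi'||\p_3\Psi|.
\end{equation}
For any $\Phi$, \eqref{i1} also gives
\begin{align}
\int\big(|\p_3\Phi||\na'Z|+|\na'\Phi||\p_3Z|\big)|\na'Z|\,dx'
&\ls[\p_3\Phi]q^{1/4}r^{3/4}+|\na'\Phi|_0q^{1/2}r^{1/2}\notag\\
&\le\theta r+C_\theta g(\Phi)q.\label{str2}
\end{align}
Moreover $|N'(U,Z)|_0^2\ls[U']^2q^{1/2}r^{1/2}$. Thus the first two terms on the right of \eqref{qr} are at most $\theta r+C_\theta g(U')q$. Taking $Z=U$ and $F=0$, we obtain
\[
|U|_1^2+\int\big(|\na'U|_0^2+|\p_3\na'U|_0^2\big)dt\le C_R|U(0)|_1^2,\qquad\int g(U)\,dt\le C_R.
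\]

\smallskip
\textbf{Step III. The linearized system.}
Now let $F=-N'(Z,U)$. By \eqref{i1}, $|F|_0^2\ls g(U)q$ and $|(F,Z)_0|\ls|\na'U|_0q^{1/2}r^{1/2}$. In $(\p_iF,\p_iZ)_0$, the term $N'(\p_iZ,U)$ is covered by \eqref{str} and \eqref{str2}. The term $N'(Z,\p_iU)$ contributes at most
\[
C|\p_3\na'U|_0q^{1/2}r^{1/2}+CI,\qquad I\triangleq\int(|v_2|+|h_2|)|\na'^2U||\na'Z|\,dx'.
\]
First take $Z=\p_2U$ and $Z=\p_3U$, and add the two inequalities. In this case $|v_2|+|h_2|\ls|\p_3U|$, so $I$ is covered by \eqref{str2}. Gronwall's inequality proves \eqref{2c} for $Z=\na'U$, and hence \eqref{2a}. It also bounds $\int|\p_3\na'^2U|_0^2dt$. By \eqref{i1}, $\na'U\in L^2_tL^\infty$, so the local smooth solution is global.

For a general $Z$ we use $I\ls|\na'^2U|_0q^{1/2}r^{1/2}$ and \eqref{2a}. This proves \eqref{2c}.

\smallskip
\textbf{Step IV. Decay.}
By \eqref{2c}, $t|\na'U(t)|_1^2\le C_R\int_0^t|\na'U|_1^2ds$, which gives the first bound in \eqref{2b}. Let $y=|\na'^2U|_0^2$ and $t\ge1$. Then \eqref{2c} gives $\int_{t/2}^ty\,ds\le C_R/t$. The energy inequality for $\na'^2U$ is
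\[
y'+c|\p_3\na'^2U|_0^2\ls\int|\na'U||\na'^2U|^2dx'\ls[\na'U]y^{3/4}|\p_3\na'^2U|_0^{1/2}.
\]
So $y'\le C_Rt^{-2/3}y$ on $[t/2,t]$. Integrating from $s$ to $t$ and averaging over $s\in[t/2,t]$, we find $y(t)\le C_R(t^{-2}+t^{-5/3})$.
\end{proof}

\section{A Priori Estimates}

In Sections 3 and 4, $U=(u,b)\in C([0,T];H^\infty)$ is a nonzero solution of \eqref{MHD} whose data satisfy \eqref{hyp}. We write
\[
V\triangleq\p_1U,\qquad Y\triangleq(U,\na U),\qquad k\triangleq m(\na'Y),
\]
and we use two pairs of energies and dissipations,
\begin{align*}
A&\triangleq\|U\|_{H^3}^2,&D_A&\triangleq\|\na'U\|_{H^2}^2+\sum_{|\alpha|\le3}\cD(\p^\alpha U),\\
B&\triangleq\|V\|_{H^1}^2,&D_B&\triangleq\|\na'V\|^2+\sum_{|\alpha|\le1}\cD(\p^\alpha V).
\end{align*}
The initial values satisfy $A_0B_0\le M^2$, $B_0\le\delta^2$ and $0<B_0\le A_0$. We make the ansatz
\begin{equation}\label{ans}
\sup_{[0,T]}A+\int_0^TD_A\,dt\le\Lambda A_0,\qquad\sup_{[0,T]}B+\int_0^TD_B\,dt\le\Lambda B_0.
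\end{equation}
Constants $C_\Lambda$ may depend on $M$ and $\Lambda$, but never on $T$ or on the solution.

Let $E\triangleq(AB)^{1/2}$ and $D\triangleq(D_AD_B)^{1/2}$. Both $\sup E$ and $\int D\,dt$ are at most $\Lambda(A_0B_0)^{1/2}\le\Lambda M$. For $|\alpha|\le2$, \eqref{i1} and \eqref{i2} give
\begin{equation}\label{tr}
\begin{gathered}
m(\p^\alpha U)^2+\|U\|_{L^\infty}^2\ls E,\qquad m(\p_3\p^\alpha U)^2+m(\p_2\p^\alpha b)^2\ls D,\\
k^2\ls\|\na'U\|_{H^2}\|\na'V\|\ls\min\{E,D\},\qquad m(V)^2\ls B,\qquad n(V)^4\ls Bk^2.
\end{gathered}
\end{equation}
Here the second inequality of \eqref{i2} is used for two derivatives in $x'$; for example, $m(\na'^2U)^2\ls\|\na'^3U\|\|\na'V\|$. In particular,
\begin{equation}\label{Vs}
\sup_{[0,T]}\big(m(V)^2+n(V)^4\big)+\int_0^Tn(V)^4dt\le C_\Lambda\delta^2.
\end{equation}

We denote by $\cR_A$ and $\cR_B$ nonnegative functions of time such that
\[
\int_0^T\cR_A\,dt\le C_\Lambda\delta^{1/2}A_0,\qquad\int_0^T\cR_B\,dt\le C_\Lambda\delta^{1/2}B_0.
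\]
Every $\cR_B$ is also an $\cR_A$. By \eqref{i4}, for $|\alpha|\le3$,
\begin{equation}\label{neg}
\int|\na V||\na'Y||\p^\alpha U|\,dx\ls kE^{1/2}D_A^{1/2}=\cR_A,
\end{equation}
since the time integral of $kE^{1/2}D_A^{1/2}$ is at most $C_\Lambda B_0^{1/2}A_0$.

\subsection{A priori estimates (I)}
We begin with the derivatives that contain $\p_2$ or $\p_3$. Let $\sum'$ denote the sum over $|\alpha|\le3$ with $\alpha'\ne0$.

\begin{lem}\label{L31}
On $[0,T]$,
\begin{align}
\ddt{\sum}'\|\p^\alpha U\|^2+c{\sum}'\cD(\p^\alpha U)&\ls n(\na U)A^{1/4}D_A^{3/4}+\cR_A,\label{eA}\\
\ddt\|\na'V\|^2+c\cD(\na'V)&\ls\big(n(\na U)B^{1/4}+m(\na'^2U)\|V\|^{1/2}\big)D_B^{3/4}.\label{eB}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eA} we must bound $\int|\p^\beta U||\na\p^{\alpha-\beta}U||\p^\alpha U|\,dx$ with $0\ne\beta\le\alpha$. Note that $\|\p^\alpha U\|^2\le D_A$. If one of the first two factors has order one, we use the first inequality of \eqref{i3}. Otherwise both have order two, and at least one contains $\na'$. If $\p_1$ occurs in either of them, the integral is of the form \eqref{neg}. If it does not, we use \eqref{i5} with $f=\na'U$.

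For \eqref{eB} we test
\[
N(\p_jU,V)+N(\p_jV,U)+N(V,\p_jU),\qquad j=2,3,
\]
against $\p_jV$. This expression is bounded by $C|\na U||\na V|+C|V||\na'^2U|$. We apply \eqref{i3} to the first product and \eqref{i4}, with $f_1=\na'^2U$, to the second.
\end{proof}

\subsection{A priori estimates (II)}
We turn to the pure $x_1$ derivatives. Let $c_0>0$ be a small constant, depending only on $\mu$ and $\eta$, which is fixed in the next proof. A \emph{corrector} on an interval $J\subset[0,T]$ is a smooth vector field $\psi$ with $\|\psi\|_{L^\infty(J\times\R^3)}\le c_0$, together with a decomposition
\begin{equation}\label{cor}
(\p_t+u\cdot\na)\psi=\p_2u+\p_3r_1+r_2+r_3.
\end{equation}
To a corrector we associate the function
\begin{align}
G\triangleq{}&n(Y,\psi,\p_3\psi,r_1)^4+m(\na'U,\p_2\psi,b\cdot\na\psi)^2\notag\\
&+m(\p_2\psi)^2m(\p_2\p_3\psi)^2+\ell(r_2)^2+n(r_3)^{4/3}.\label{G}
\end{align}

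\begin{lem}\label{L32}
Let $\psi$ be a corrector on $J$. For $a=1,2,3$ there is a functional $\cW_a\simeq\|\p_1^aU\|^2$ such that, on $J$,
\[
\ddt\cW_a+c\cD(\p_1^aU)\ls G\cW_a+\cR,
\]
where $\cR=0,\cR_B,\cR_A$ for $a=1,2,3$, respectively.
\end{lem}

\begin{proof}
The pair $W=(v,h)\triangleq\p_1^aU$ solves
\[
\p_tW+N(U,W)+(\na\p_1^ap,0)=\cL W-f,\qquad f=\sum_{j=1}^a\binom ajN(\p_1^jU,\p_1^{a-j}U).
\]
We substitute $\p_1u_1=-\na'\cdot u'$ and $\p_1b_1=-\na'\cdot b'$. Each $N(\p_1^jU,\p_1^{a-j}U)$ then becomes a linear combination of products of a component of $\p_1^iU$ and a component of $\na'\p_1^{a-i}U$, with $1\le i\le a$. Write $f=f_1+f_2$, where $f_1$ collects the products with $i=a$.

Call a term \emph{admissible} if for every $\theta>0$ its absolute value is at most $\theta\cD(W)+C_\theta(G\|W\|^2+\cR)$. By \eqref{i3}, \eqref{i4} and Young's inequality, the following are admissible:
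\begin{equation}\label{adm}
\begin{gathered}
\||\phi||W|\|^2\quad\text{for }\phi\in\{Y,\psi,\p_3\psi,r_1\},\qquad\||\p_2\psi||h|\|^2,\\
\int|\phi||h||W|\,dx\quad\text{for }\phi\in\{\na'U,\p_2\psi,b\cdot\na\psi\}.
\end{gathered}
\end{equation}

\smallskip
\textbf{Step I. The products with $i<a$.}
For $i=1$, put $X=\na'\p_1^{a-1}U$. By \eqref{i3},
\[
\||V||X|\|^2\ls n(V)^2\|X\|\|\p_3X\|,\qquad\int|V||X||W|\,dx\ls n(V)\|W\|^{1/2}\|\p_3W\|^{1/2}\|X\|.
\]
Both are of the form $\cR$, by \eqref{ans} and \eqref{Vs}. For $i=2$ and $a=3$ we use \eqref{neg} and
\[
\||\p_1V||\na'V|\|^2\ls ED,\qquad\int_0^TED\,dt\le\Lambda^2A_0B_0.
\]
Hence $\langle f_2,W\rangle$ is admissible. The squared $L^2$ norm of every product in $f$ is admissible as well; for $i=a$ this follows from \eqref{adm}. By \eqref{pr}, $\|f\|^2+\|\na\p_1^ap\|^2$ is admissible.

\smallskip
\textbf{Step II. The products with $i=a$.}
The integral $\langle f_1,W\rangle$ is a combination of terms $\int\p_jU_{l_1}W_{l_2}W_{l_3}\,dx$ with $j\in\{2,3\}$. If $j=3$, we integrate by parts and use \eqref{adm}. If $j=2$ and one factor is a component of $h$, \eqref{adm} applies directly. The remaining terms come from $u\cdot\na u$ and add up to $\int Q(\p_2u)v\cdot v\,dx$. Here $Q$ is a linear map, depending only on $a$, from $\R^3$ to the symmetric $3\times3$ matrices.

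Let $Q$ act on $v$ and $h$ in the same way. Since $\int Q(\p_2u)h\cdot h\,dx$ is admissible, we have
\begin{equation}\label{W1}
\ddt\|W\|^2+c\cD(W)\le-2\int Q(\p_2u)W\cdot W\,dx+\text{admissible terms}.
\end{equation}

\smallskip
\textbf{Step III. The corrected energy.}
Put $\cW_a\triangleq\|W\|^2+2\int Q(\psi)W\cdot W\,dx$. Since $\na\cdot u=0$, \eqref{cor} gives
\begin{align}
\ddt\int Q(\psi)W\cdot W\,dx={}&\int Q(\p_2u+\p_3r_1+r_2+r_3)W\cdot W\,dx\notag\\
&+2\int Q(\psi)W\cdot(\p_t+u\cdot\na)W\,dx.\label{W2}
\end{align}
The term with $\p_2u$ cancels the integral in \eqref{W1}. The terms with $r_1,r_2,r_3$ are bounded by a constant times
\[
\||r_1||W|\|\|\p_3W\|+\ell(r_2)\|W\|\|\p_3W\|+n(r_3)\|W\|^{3/2}\|\p_3W\|^{1/2},
\]
so they are admissible. In the last integral of \eqref{W2} we insert
\[
(\p_t+u\cdot\na)W=(\p_2+b\cdot\na)(h,v)+(\mu\p_3^2v,\eta\Delta'h)-(\na\p_1^ap,0)-f.
\]
Because $Q(\psi)$ is symmetric, the first term contributes
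\[
-2\int Q(\p_2\psi+b\cdot\na\psi)v\cdot h\,dx,
\]
which is admissible. After an integration by parts, the second term contributes at most
\[
Cc_0\cD(W)+C\||\p_3\psi||W|\|\|\p_3W\|+C\||\p_2\psi||h|\|\|\p_2h\|.
\]
The last two of these are admissible. The pressure and $f$ contribute at most $C\||\psi||W|\|(\|f\|+\|\na\p_1^ap\|)$, which is admissible by Step I. It remains to fix $c_0$ so small that $\cW_a\simeq\|W\|^2$ and $Cc_0\cD(W)$ is absorbed.
\end{proof}

\begin{pro}\label{P3}
For $\lambda\ge1$ and $K>0$ there is $\Gamma(\lambda,K)\ge1$, depending only on $\lambda,K,M,\mu,\eta$, with the following property. Suppose that $J=[t_0,t_1]\subset[0,T]$ carries a corrector with $\int_JG\,dt\le K$, and that $A(t_0)\le\lambda A_0$ and $B(t_0)\le\lambda B_0$. If $\delta$ is small in terms of $M$ and $\Lambda$, then
\[
\sup_JA+\int_JD_A\,dt\le\Gamma(\lambda,K)A_0,\qquad\sup_JB+\int_JD_B\,dt\le\Gamma(\lambda,K)B_0.
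\]
\end{pro}

\begin{proof}
For a small fixed $\gamma>0$, define
\begin{align*}
\widehat A&\triangleq\|U\|^2+\sum_{a=1}^3\cW_a+{\sum}'\|\p^\alpha U\|^2-\gamma\sum_{|\alpha|\le2}\langle\p^\alpha b,\p_2\p^\alpha u\rangle\simeq A,\\
\widehat B&\triangleq\cW_1+\cW_2+\|\na'V\|^2-\gamma\langle\p_1b,\p_2\p_1u\rangle\simeq B.
\end{align*}
For $|\alpha|\le2$, each product in $\p^\alpha N(U,U)$ has a factor from $Y$. So \eqref{i3} gives
\[
\|\p^\alpha N(U,U)\|^2\ls n(Y)^2(AD_A)^{1/2},\qquad\|\p_1N(U,U)\|^2\ls n(Y)^2(BD_B)^{1/2}.
\]
We combine these bounds with Lemmas \ref{lin}, \ref{L31} and \ref{L32}, and use $m(\na'^2U)^4\ls D_AB$. Young's inequality yields
\[
\ddt\widehat A+cD_A\ls G\widehat A+\cR_A,\qquad\ddt\widehat B+cD_B\ls\big(G+D_A\|V\|^2\big)\widehat B+\cR_B.
\]
Take $\delta$ so small that $\int\cR_A\,dt\le A_0$ and $\int\cR_B\,dt\le B_0$. The first inequality gives $\sup_JA+\int_JD_A\,dt\ls\lambda e^{CK}A_0$. Lemma \ref{L32} with $a=1$ gives $\|V\|^2\ls\lambda e^{CK}B_0$ on $J$. Therefore $\int_JD_A\|V\|^2dt\ls\lambda^2e^{CK}M^2$, and Gronwall's inequality applies to $\widehat B$.
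\end{proof}

\section{Global Stability and Proof of Theorem \ref{thm}}

We keep the ansatz \eqref{ans}. By Proposition \ref{P3}, it remains to find correctors for which $\int G\,dt$ is bounded independently of $\Lambda$. Let $\tau\ge1$ be a large time, to be chosen after $\Lambda$ and before $\delta$.

\subsection{Comparison with two-dimensional flows}
Fix $s\in[0,T]$. For each $x_1$, let $\bar U(t,x_1,\cdot)$, $t\ge s$, solve \eqref{2d} with $\bar U(s)=\Pi U(s)$. By \eqref{tr}, Proposition \ref{P2} applies to every slice with $R^2=CE(s)$. The solution depends smoothly on the parameter $x_1$, and $\p_1\bar U$ solves \eqref{2dl}. Integrating \eqref{2a} and \eqref{2c} in $x_1$ and using \eqref{i2}, we get
\begin{equation}\label{bar}
\|\p_1\bar U(t)\|^2\le C_RB(s),\qquad\int_s^\infty m(\na'\bar U)^2dt\ls\int_s^\infty\|\na'\bar U\|\|\na'\p_1\bar U\|\,dt\le C_RE(s).
\end{equation}

\begin{lem}\label{L41}
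For $s\le t\le\min\{T,s+2\tau\}$,
\[
m(U-\bar U)+m(\na'^2(U-\bar U))\le C_\Lambda,\qquad m(\na'(U-\bar U))\le C_{\Lambda,\tau}\delta^{1/8}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{tr} and \eqref{2a}. Put $U^\sharp=U-\Pi U$. Its nonzero components are $-\na'\Delta'^{-1}\p_1u_1$ and $-\na'\Delta'^{-1}\p_1b_1$, so $|\na'U^\sharp|_0\le|V|_0$ on each slice. By \eqref{i1} and \eqref{Vs},
\[
m(\na'U^\sharp)\le C_\Lambda\delta,\qquad n(U^\sharp)\le C_\Lambda\delta^{1/2}.
\]
Since $\Pi$ commutes with $\cL$, the field $\Pi U$ solves \eqref{2d} with the additional force
\[
F=-\Pi\big(N'(U^\sharp,U)+N'(\Pi U,U^\sharp)+(N-N')(U,U)\big)-(\p_1p\,e_1,0).
\]
By \eqref{i3}, the first term has $L^2$ norm at most $Cn(U^\sharp)A^{1/2}$. The others have $L^2$ norm at most $CE^{1/2}\|V\|$; for the pressure we use $\|\p_1p\|\ls\|\p_1(U\otimes U)\|$. Thus $\|F\|B_0^{1/2}\le C_\Lambda\delta^{1/2}$.

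The difference $w=\Pi U-\bar U$ vanishes at time $s$ and solves
\[
\p_tw+\Pi\big(N'(\bar U,w)+N'(w,\Pi U)\big)=\cL w+F.
\]
Consequently
\[
\ddt\|w\|^2+c\|\p_3w\|^2\ls n(\na'\Pi U)\|w\|^{3/2}\|\p_3w\|^{1/2}+\|F\|\|w\|,
\]
where $n(\na'\Pi U)\le C_\Lambda$. Hence $\|w\|B_0^{1/2}\le C_{\Lambda,\tau}\delta^{1/2}$. By \eqref{bar}, $\|\p_1w\|\le C_\Lambda B_0^{1/2}$, so \eqref{i2} gives $m(w)^2\le C_{\Lambda,\tau}\delta^{1/2}$. We conclude with $m(\na'w)^2\ls m(w)m(\na'^2w)$.
\end{proof}

\begin{lem}\label{L42}
There is $K_1$, depending only on $M,\mu,\eta$, such that $[0,\min\{T,2\tau\}]$ carries a corrector with $\int G\,dt\le K_1$, provided that $\delta$ is small in terms of $M$, $\Lambda$ and $\tau$.
\end{lem}

\begin{proof}
Take $s=0$, so that the bounds for $\bar U$ depend only on $M$. By \eqref{i1} and Lemma \ref{L41}, $n(U)\le n(\bar U)+1\le C_M$ for small $\delta$. Let $P=e^{L^2\Delta'}$. Convolution with its Gaussian kernel does not increase $m$, $n$ or $\ell$, and $\|Pf\|_{L^\infty}\ls L^{-1/2}n(f)$. We can therefore fix $L=L(M)\ge1$ so that
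\[
\psi\triangleq Pb
\]
satisfies $\|\psi\|_{L^\infty}\le c_0$. The equation for $b$ gives \eqref{cor} with
\[
r_1=0,\qquad r_2=P(b\cdot\na u-u\cdot\na b)+u\cdot\na Pb,\qquad r_3=SU\triangleq(P-1)\p_2u+\eta\Delta'Pb.
\]
The symbol of $S$ shows that $|Sf|_0\le C_M|\na'f|_0$ and $|Sf|_1\le C_M|\na'^2f|_0$. Hence
\begin{equation}\label{S}
n(Sf)\le C_Mm(\na'^2f),\qquad n(Sf)^2\le C_Mm(\na'f)m(\na'^2f).
\end{equation}
We also have $\ell(r_2)\ls n(Y)^2$ and $m(\na\psi)+m(\p_3\na\psi)\ls m(\na U)$. By \eqref{i1}, $m(b\cdot\na\psi)\ls n(U)m(\na U)$. Altogether,
\[
G\le C_M\big(n(U)^4+n(\na U)^4+m(\na U)^2+m(\na U)^4+n(SU)^{4/3}\big).
\]
Split $\na U$ into $V$ and $\na'U$, and write $U=\bar U+(U-\bar U)$ in the terms without $V$. For fixed $\Lambda$ and $\tau$, the contributions of $V$ and of $U-\bar U$ to $\int G\,dt$ tend to zero with $\delta$, by \eqref{Vs}, \eqref{i1}, \eqref{S} and Lemma \ref{L41}. By \eqref{2a}, \eqref{2b}, \eqref{bar} and \eqref{S}, the contribution of $\bar U$ is at most
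\[
C_M\int_0^\infty\big(m(\na'\bar U)^2+(1+t)^{-2}+(1+t)^{-10/9}\big)dt\le C_M.\qedhere
\]
\end{proof}

\subsection{Small quantities at large times}
Suppose now that $T>2\tau$. By \eqref{ans}, there is $t_*\in[\tau,2\tau]$ with
\begin{equation}\label{ts}
D_A(t_*)/A_0+D_B(t_*)/B_0\le2\Lambda/\tau.
\end{equation}
Put $J=[t_*,T]$. We write $o(1)$ for a quantity bounded by a function $\epsilon(\tau,\delta)$ such that $\lim_{\tau\to\infty}\limsup_{\delta\to0}\epsilon(\tau,\delta)=0$. The function $\epsilon$ may depend on $M$ and $\Lambda$, but not on $T$ or on the solution.

\begin{lem}\label{L43}
Uniformly on $J$,
\begin{gather*}
k+n(Y)+\|(U,\p_2u)\|_{L^\infty}=o(1),\qquad\|\na'U\|_{H^2}^2=o(1)A_0,\qquad\|\na'V\|^2=o(1)B_0.
\end{gather*}
Moreover, $\int_J\big(n(\na U)^4+m(\na'^2U)^2\big)dt=o(1)$.
\end{lem}

\begin{proof}
\textbf{Step I. Norms on slices.}
For $t\in J$, apply Lemma \ref{L41} and \eqref{2b} with $s=t-\tau$. Together with \eqref{Vs}, they give
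\[
m(\na U(t))\le C_\Lambda\tau^{-1/2}+C_{\Lambda,\tau}\delta^{1/8}=o(1).
\]
By \eqref{i1}, $n(U)^2\ls m(U)m(\na U)$, $n(\na U)^2\ls m(\na U)k$ and $\|U\|_{L^\infty}\ls n(Y)$. So $n(Y)$, $\|U\|_{L^\infty}$ and $\int_Jn(\na U)^4dt$ are $o(1)$.

\smallskip
\textbf{Step II. Sobolev norms.}
Integrating \eqref{eA} from $t_*$ and using \eqref{ts}, we obtain
\begin{equation}\label{sm}
\sup_J\|\na'U\|_{H^2}^2+\int_J{\sum}'\cD(\p^\alpha U)\,dt=o(1)A_0.
\end{equation}
By \eqref{tr}, $k=o(1)$, and hence $\int_Jk^4dt=o(1)$. Now \eqref{eB} and \eqref{ts} give $\|\na'V\|^2=o(1)B_0$.

Next apply \eqref{cr} to $Z=\p_2^2U$. Every product in $\p_2^2N(U,U)$ consists of a factor from $Y$ and a derivative of order at most three that contains $\p_2$. Thus $\|\p_2^2N(U,U)\|^2\ls n(Y)^2D_A$. With \eqref{sm}, this gives $\int_J\|\na'^3U\|^2dt=o(1)A_0$. Since $m(\na'^2U)^2\ls\|\na'^3U\|\|\na'V\|$, we get $\int_Jm(\na'^2U)^2dt=o(1)$.

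\smallskip
\textbf{Step III. The $L^\infty$ norm of $\p_2u$.}
The velocity equation and the product estimate in $H^3$ give
\[
\|(\p_t-\mu\p_3^2)u\|_{H^2}\ls(1+\|U\|_{L^\infty})A^{1/2}.
\]
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $0<s\le1$ we have $\langle\xi_3\rangle^{3/2}e^{-\mu s\xi_3^2}\ls s^{-3/4}$. Duhamel's formula on $[t-1,t]$ therefore yields $\|\langle\p_3\rangle^{3/2}u(t)\|_{H^2}\le C_\Lambda A_0^{1/2}$.

Let $\Theta$ be the Fourier multiplier with symbol $\langle\xi'\rangle^{3/2}\langle\xi_3\rangle^{3/4}$. By the Cauchy--Schwarz inequality,
\[
\|\Theta\p_2u\|^2\ls\|u\|_{H^3}\|\langle\p_3\rangle^{3/2}u\|_{H^2}\le C_\Lambda A_0.
\]
The reciprocal of the symbol is integrable on $\R^2$. Arguing as for \eqref{i2}, we conclude that
\[
\|\p_2u\|_{L^\infty}^2\ls m(\Theta^{1/2}\p_2u)^2\ls\|\Theta\p_2u\|\|\p_1\p_2u\|=o(1)(A_0B_0)^{1/2}=o(1).\qedhere
\]
\end{proof}

\subsection{Interaction of Alfv\'en waves}
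The quantities $m(U)$ and $\int_Jm(\na'U)^2dt$ need not be small. The next lemma bounds them independently of $\Lambda$. Its first step adapts the argument of \cite{JRZ}.

\begin{lem}\label{L44}
If $B(t_*)\le\lambda B_0$ with $1\le\lambda\le\Lambda$, then
\[
\sup_Jm(U)^2+\int_Jm(\na'U)^2dt\ls\lambda^{1/2}M+o(1).
\]
\end{lem}

\begin{proof}
The Els\"asser variables $z^\pm=u\pm b$ satisfy
\[
(\p_t\mp\p_2+z^\mp\cdot\na)z^\pm+\na p=\mu\p_3^2u\pm\eta\Delta'b.
\]
Put $V^\pm=\p_1z^\pm$ and introduce the normalized fields
\[
X=\Big(\frac U{\sqrt{A_0}},\frac V{\sqrt{B_0}}\Big),\qquad X^\pm=\Big(\frac{z^\pm}{\sqrt{A_0}},\frac{V^\pm}{\sqrt{B_0}}\Big),\qquad\pi=\Big(\frac p{\sqrt{A_0}},\frac{\p_1p}{\sqrt{B_0}}\Big).
\]
Then $\|X\|^2+\int_J\|\na'X\|^2dt\ls\Lambda$, and $\sup_J\|\na'X\|=o(1)$ by Lemma \ref{L43}.

\smallskip
\textbf{Step I. The bilinear estimate.}
Let $\sigma_\pm(t,x_2)=\int|X^\pm|^2dx_1dx_3$. Since $\p_1z_1^\mp=-\na'\cdot(z^\mp)'$, we have $|V^\mp\cdot\na z^\pm|\ls|\na'U||V|$. The local energy identities for $z^\pm$ and $V^\pm$, integrated in $x_1$ and $x_3$, thus take the form
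\[
(\p_t\mp\p_2)\sigma_\pm=\p_2F_\pm+S_\pm,
\]
where
\begin{align*}
|F_\pm|&\ls\int\big(|U||X|+|\pi|+|\p_2X|\big)|X|\,dx_1dx_3,\\
|S_\pm|&\ls\int\big(|\na'X|^2+|\na'U||X|^2\big)dx_1dx_3.
\end{align*}
We have $\|\pi\|^2\ls\||U||X|\|^2\ls n(U)^2\|X\|\|\p_3X\|$ and $n(U)^4\ls ED$. Also $\|\sigma_\pm\|_{L^\infty}\ls\|X\|\|\p_2X\|$. Using \eqref{i4} for $S_\pm$, we obtain
\begin{equation}\label{fl}
\|\sigma_\pm\|_{L^\infty(J;L^1)}+\|\sigma_\pm\|_{L^2(J;L^\infty)}+\|F_\pm\|_{L^2(J;L^1)}+\|S_\pm\|_{L^1(J;L^1)}\le C_\Lambda,
\end{equation}
and $\sup_{J\times\R}\sigma_\pm=o(1)$.

The functional $I(t)=\iint_{y<y'}\sigma_-(t,y)\sigma_+(t,y')\,dy\,dy'$ is bounded by $C_\Lambda$, and
\begin{align*}
\frac{dI}{dt}={}&-2\int\sigma_+\sigma_-\,dx_2+\int(F_-\sigma_+-F_+\sigma_-)\,dx_2\\
&+\iint_{y<y'}\big(S_-(y)\sigma_+(y')+\sigma_-(y)S_+(y')\big)dy\,dy'.
\end{align*}
By \eqref{fl}, $\int_J\int\sigma_+\sigma_-\,dx_2dt\le C_\Lambda$.

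Now set $\rho_\pm(t,x')=\|X^\pm\|_{L^2_{x_1}}$ and $\sigma_*=\int|\p_3X|^2dx_1dx_3$. Then $\sup_{x_3}\rho_-^2\ls(\sigma_-\sigma_*)^{1/2}$, and therefore
\begin{equation}\label{bil}
\|\rho_+\rho_-\|_{L^2(J\times\R^2)}^2\ls\Big(\int_J\!\int\sigma_+\sigma_-\Big)^{1/2}\Big(\sup_{J\times\R}\sigma_+\int_J\!\int\sigma_*\Big)^{1/2}=o(1).
\end{equation}

\smallskip
\textbf{Step II. The energy of $V$.}
We use $V_1^\mp=-\na'\cdot(z^\mp)'$ and integrate by parts in $x'$:
\begin{align*}
2\langle N(V,U),V\rangle&=\sum_\pm\langle V^\mp\cdot\na z^\pm,V^\pm\rangle\\
&=\sum_\pm\big\langle(V^\mp)'\cdot\na'z^\pm+2(z^\mp)'\cdot\na'V^\pm,\ V^\pm\big\rangle.
\end{align*}
Let $\rho=\|\na'X\|_{L^2_{x_1}}$. The one-dimensional Sobolev inequality gives $\sup_{x_1}|z^\pm|^2\ls M\rho_\pm^2$ and $\sup_{x_1}|\na'U|^2\ls M\rho^2$. By \eqref{bil},
\[
\int_J|\langle N(V,U),V\rangle|\,dt\ls M^{1/2}B_0\int_J\!\int\rho_+\rho_-\rho\,dx'dt=o(1)B_0.
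\]
Thus \eqref{en}, applied to $V$ and to $U$, yields
\begin{equation}\label{low}
\sup_J\|V\|^2+\int_J\cD(V)\,dt\ls(\lambda+o(1))B_0,\qquad\sup_J\|U\|^2+\int_J\cD(U)\,dt\ls A_0.
\end{equation}
The bound for $m(U)$ follows from \eqref{i2}.

\smallskip
\textbf{Step III. The dissipation.}
Let $\mathcal P$ be the Fourier projection onto $\{|\xi_1|\le1,\ |\xi'|\le1\}$. The components of $N(U,U)$ are combinations of first derivatives of $z^+\otimes z^-$. Hence $\|\mathcal P\p_1^aN(U,U)\|\ls\|\p_1^a(z^+\otimes z^-)\|$ for $a=0,1$, and \eqref{bil} gives
\[
\int_J\|\mathcal PN(U,U)\|^2dt=o(1)A_0,\qquad\int_J\|\mathcal P\p_1N(U,U)\|^2dt=o(1)B_0.
\]
We apply \eqref{cr} to $\mathcal PU$ and $\mathcal PV$. Since $\na'\mathcal P$ is bounded on $L^2$, \eqref{low} implies
\[
\int_J\|\mathcal P\na'U\|^2dt\ls(1+o(1))A_0,\qquad\int_J\|\mathcal P\na'V\|^2dt\ls(\lambda+o(1))B_0.
\]
Finally, split $\na'U$ into $\mathcal P\na'U$, the part with $|\xi'|>1$, and the part with $|\xi'|\le1<|\xi_1|$. We use \eqref{i2} for the first and third parts, and Plancherel's theorem on each slice for the second. This gives
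\[
m(\na'U)^2\ls\|\mathcal P\na'U\|\|\mathcal P\na'V\|+m(\na'^2U)^2+\|\na'V\|^2.
\]
The integrals of the last two terms over $J$ are $o(1)$, by Lemma \ref{L43} and $\int D_B\,dt\le\Lambda\delta^2$.
\end{proof}

We can now use the corrector of \cite{LWZZ} on $J$.

\begin{lem}\label{L45}
Let $B(t_*)\le\lambda B_0$ with $1\le\lambda\le\Lambda$. If first $\tau$ is large and then $\delta$ is small, $\psi\triangleq b-\eta\p_2u$ is a corrector on $J$ with $\int_JG\,dt\le C_*(1+\lambda M^2)$. Here $C_*$ depends only on $\mu$ and $\eta$.
\end{lem}

\begin{proof}
By Lemma \ref{L43}, $\|\psi\|_{L^\infty}=o(1)$. Subtract $\eta\p_2$ of the first equation of \eqref{MHD} from the second. The terms $\eta\p_2^2b$ cancel, and \eqref{cor} holds with
\begin{gather*}
r_1=\eta\p_3b-\eta\mu\p_2\p_3u,\qquad r_3=\eta\p_2\na p,\\
r_2=b\cdot\na u+\eta(\p_2u\cdot\na u-\p_2b\cdot\na b-b\cdot\na\p_2b).
\end{gather*}
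From \eqref{i1}, \eqref{tr} and Lemma \ref{L43} we have, on $J$,
\begin{gather*}
n(\p_2\p_3u)^4+n(\na\p_2b)^4+m(\p_2\psi)^2m(\p_2\p_3\psi)^2\ls k^2D=o(1)D,\\
m(b\cdot\na\psi)^2\ls\|b\|_{L^\infty}^2k^2+n(V)^2m(b)m(\p_3b)\ls\big(\|b\|_{L^\infty}^2+(BE)^{1/2}\big)k^2=o(1)D,\\
\ell(r_2)^2\ls n(Y)^4+n(\na\p_2b)^4,\qquad m(\p_2\psi)^2\ls m(\na'U)^2+m(\na'^2U)^2.
\end{gather*}
For the pressure, \eqref{pr}, \eqref{i3} and \eqref{tr} give
\begin{align*}
\|r_3\|&\ls n(\na U)D_A^{1/2},\\
\|\p_2^2r_3\|&\ls n(\na U)D_A^{1/2}+\||\p_2^2U||\na\p_2U|\|\ls n(\na U)D_A^{1/2}+(AD_A)^{1/4}D^{1/2},\\
\|\p_1r_3\|&\ls\||\p_2V||\na U|\|+\||V||\na\p_2U|\|+\||\p_2U||\na V|\|\\
&\ls n(\na U)D_B^{1/2}+(BD_B)^{1/4}D^{1/2}.
\end{align*}
In the last line we used $n(\p_2U)\ls k$. The norms of these three functions in $L^{4/3}(J)$ are at most $o(1)A_0^{1/2}$, $C_\Lambda A_0^{1/2}$ and $C_\Lambda B_0^{1/2}$, respectively. By \eqref{i1} and \eqref{i2},
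\[
n(r_3)^4\ls\|r_3\|\|\p_2^2r_3\|\|\p_1r_3\|^2.
\]
H\"older's inequality then gives $\int_Jn(r_3)^{4/3}dt=o(1)$.

We insert these bounds in \eqref{G} and use $n(U)^4\ls m(U)^2m(\na'U)^2$ and Lemma \ref{L43}. The result is
\[
\int_JG\,dt\ls\Big(1+\sup_Jm(U)^2\Big)\int_Jm(\na'U)^2dt+o(1).
\]
Lemma \ref{L44} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
The usual energy method (see \cite{MB}) gives a unique local solution in $C([0,T];H^3)$. It can be continued as long as its $H^3$ norm stays bounded, and it keeps any higher Sobolev regularity of the data.

Assume first that the data are nonzero and belong to $H^\infty$. Define
\[
\lambda\triangleq\Gamma(1,K_1),\qquad\lambda'\triangleq\Gamma\big(\lambda,C_*(1+\lambda M^2)\big),\qquad\Lambda\triangleq2(\lambda+\lambda').
\]
These numbers depend only on $M$, $\mu$ and $\eta$. With this $\Lambda$, choose first $\tau$ and then $\delta$ so that Proposition \ref{P3} and Lemmas \ref{L42} and \ref{L45} apply.

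The ansatz \eqref{ans} holds for small $T$. Suppose that it holds for some $T$. By Lemma \ref{L42} and Proposition \ref{P3}, it holds on $[0,\min\{T,2\tau\}]$ with $\lambda$ in place of $\Lambda$. If $T>2\tau$, then in particular $A(t_*)\le\lambda A_0$ and $B(t_*)\le\lambda B_0$. Lemma \ref{L45} and Proposition \ref{P3} give the corresponding bounds on $[t_*,T]$ with the constant $\lambda'$. In both cases \eqref{ans} holds with $\Lambda/2$ in place of $\Lambda$. By continuity, the solution is global and \eqref{ans} holds for every $T$.

For data in $H^3$, truncate the Fourier transform to balls of increasing radius. This preserves \eqref{hyp} and the divergence-free conditions. The resulting solutions are bounded in $L^\infty(0,\infty;H^3)$. By the $L^2$ estimate for differences, they converge in $C([0,T];L^2)$ for every $T$, and the limit agrees with the local solution. The bounds \eqref{ans} pass to the limit by weak lower semicontinuity. So the local solution is global and satisfies the stated estimates.

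Finally, $\|\na'U\|^2$ is integrable on $(0,\infty)$. Its derivative is bounded, because $\p_tU$ is bounded in $H^1$. Hence $\|\na'U(t)\|\to0$, and \eqref{i1} and \eqref{i2} give $\|U(t)\|_{L^\infty}\to0$. Since $U$ is bounded in $H^3\subset C^{1,1/2}$, interpolation gives $\|U(t)\|_{W^{1,\infty}}\to0$.
\end{proof}

\end{document}
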